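\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\En}{{\cal E}_n}
\newcommand{\nn}{{\bf n}}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp rates of approximation of reflected diffusions\\ by penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal rate of $\LL^p$ convergence of the penalization
method for reflected diffusions with Lipschitz coefficients in convex domains
of $\R^d$, $d\ge2$. For general convex domains it is $n^{-1/4}$. For bounded
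convex domains of class $C^{2,\alpha}$ it is $n^{-(1+\alpha)/4}$ if
$0\le\alpha<1$ and $(\frac{\ln n}n)^{1/2}$ if $\alpha=1$. In $\R^3$ the
exponent $1/4$ cannot be raised even for constant coefficients. On the other
hand, nondegenerate isotropic noise gives the rate $n^{-1/2}(\ln n)^{5/2}$ in
every bounded convex domain.
\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a nonempty open convex set and let $x_0\in\bar D$. This
paper concerns the normally reflected diffusion
\begin{equation}\label{eq:X}
X_t=x_0+\int_0^t\sigma(s,X_s)\,dW_s+\int_0^tb(s,X_s)\,ds+K_t
\end{equation}
and its approximation by the solutions of the penalized equations
\begin{equation}\label{eq:Xn}
X^n_t=x_0+\int_0^t\sigma(s,X^n_s)\,dW_s+\int_0^tb(s,X^n_s)\,ds
-n\int_0^t(X^n_s-\Pi(X^n_s))\,ds.
\end{equation}
Both are driven by one $d$-dimensional Wiener process $W$. The process $K$
keeps $X$ in $\bar D$ by pushing along inward normals when $X\in\partial D$,
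and $\Pi$ is the projection on $\bar D$. The coefficients are measurable and
satisfy
\begin{equation}\label{eq:Lip}
\begin{gathered}
\|\sigma(t,x)\|+|b(t,x)|\le\Lambda(1+|x|),\\
\|\sigma(t,x)-\sigma(t,y)\|+|b(t,x)-b(t,y)|\le\Lambda|x-y|,
\end{gathered}
\end{equation}
so that (\ref{eq:X}) has a unique strong solution (Tanaka \cite{ta}). We fix
$T>0$ and ask for the order of magnitude of
\[
\En=\sup_{t\le T}|X^n_t-X_t|.
\]

The method goes back to Lions, Menaldi and Sznitman \cite{lms} and Menaldi
\cite{me}. It underlies discrete schemes (Pettersson \cite{pe}) and Langevin
algorithms for constrained sampling (Mane and Boukardagha \cite{mb}).
S\l omi\'nski \cite[Theorem 4.1]{sl} proved that $\|\En\|_p$ is
${\cal O}((\frac{\ln n}n)^{1/2})$ for convex polyhedra and
${\cal O}((\frac{\ln n}n)^{1/4})$ for all convex domains. To our knowledge these
are still the best bounds. The second one is used in \cite{mb}, and for the
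discrete penalty scheme the order recorded in \cite{hst} is $1/4$ even in smooth
convex domains. Order $1/2$ has been obtained in related problems: for invariant
laws of penalized dynamics \cite{sck}, and for Euler--Peano schemes, which solve
the Skorokhod problem exactly (see e.g.\ \cite{chc}). One might therefore expect
that $1/2$ is the true order in every convex domain. We show that it is not, and
we find the optimal rates.

The results are arranged as follows.

In Section 2 we remove the logarithm from the general bound: for every convex
$D$ and every $p\ge1$,
\[
\|\En\|_p={\cal O}(n^{-1/4}).
\]

In Section 3 we obtain higher orders in two cases. If $D$ is bounded and of
class $C^{2,\alpha}$, then $\|\En\|_p={\cal O}(e_n(\alpha))$, where
\begin{equation}\label{eq:en}
e_n(\alpha)=n^{-(1+\alpha)/4}\quad\mbox{for }0\le\alpha<1,\qquad
e_n(1)=\Big(\frac{\ln n}n\Big)^{1/2}.
\end{equation}
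If $\sigma\sigma^*$ is a uniformly positive multiple of the identity, as for
Brownian motion and Langevin diffusions, then in every bounded convex domain
\[
\|\En\|_p={\cal O}(n^{-1/2}(\ln n)^{5/2}).
\]

In Section 4 we prove that for $d\ge2$ none of the rates (\ref{eq:en}) can be
improved by any factor tending to zero, even along a subsequence. In particular,
a positive sequence $a_n$ is a valid rate for all convex domains and all
coefficients satisfying (\ref{eq:Lip}) if and only if $\liminf n^{1/4}a_n>0$.

For $\alpha<1$ the coefficients in Section 4 oscillate in time. Section 5 shows
that the exponent $1/4$ does not depend on this feature. For each $\beta\in(1,2)$
we give an explicit domain in $\R^3$ and constant coefficients such that
$E\En\ge cn^{-1/(2\beta)}$ for all large $n$.

Throughout, $n\ge2$ and $\ep=n^{-1/2}$. The $\LL^p$ norm is $\|\cdot\|_p$, and
$B(x,r)$ is the closed ball. We write $U^*=\sup_{t\le T}|U_t|$ for a process $U$,
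and $[M]$ for the sum of the quadratic variations of the coordinates of $M$.
Positive constants $c,C$ do not depend on $n$ and may change from line to line.
The notation $f\asymp g$ means $cg\le f\le Cg$, and $C^{2,0}$ means $C^2$.

\section{General results}

Let ${\cal N}_x$ be the set of inward unit normals at $x\in\partial D$. Put
$\rho_t=\dist(X^n_t,D)$ and let $K^n$ be the last term of (\ref{eq:Xn}), sign
included. If $L$ and $L^n$ are the variations of $K$ and $K^n$, then
\[
dK=\nn\,dL,\quad \nn\in{\cal N}_X,\qquad
dK^n=\nn^n\,dL^n,\quad \nn^n\in{\cal N}_{\Pi(X^n)},\quad dL^n=n\rho\,dt.
\]
By convexity, if $B(a,r)\subset\bar D$ with $r\ge0$, then
\begin{equation}\label{eq:conv}
\ip{X-a}{dK}\le-r\,dL,\qquad \ip{X^n-a}{dK^n}\le-r\,dL^n.
\end{equation}
From \cite[Theorems 2.1 and 4.1]{sl} we take the facts that, for every $p\ge1$,
\begin{equation}\label{eq:sl}
\|\rho^*\|_p\le C\Big(\frac{\ln n}n\Big)^{1/2},\qquad \|\En\|_p\to0.
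\end{equation}
We also use the following standard estimate.

\begin{lemma}\label{lem:gr}
Let $U=U_0+M+A$ be a continuous semimartingale with local martingale part $M$,
and let $H$ be continuous, adapted and nondecreasing, with $H_0\ge|U_0|^2$. If
both $d[M]$ and $\ip U{dA}$ are at most $c|U|^2dt+dH$, then
$\|U^*\|_{2p}^2\le C\|H_T\|_p$ for $p\ge1$, where $C=C(c,p,T)$.
\end{lemma}

\begin{proof}
By stopping we may assume that $U$ is bounded. Put
$f(t)=\|\sup_{s\le t}|U_s|^2\|_p$. It\^o's formula gives
$|U_t|^2\le3c\int_0^t|U|^2ds+3H_t+2\int_0^t\ip U{dM}$. By the
Burkholder--Davis--Gundy (BDG) and Young inequalities, the supremum of the last
term up to time $t$ has norm at most $\frac12f(t)+C\|[M]_t\|_p$. Hence
$f(t)\le C\int_0^tf(s)\,ds+C\|H_T\|_p$, and Gronwall's lemma applies.
\end{proof}

Call a constant \emph{uniform} if it depends only on $p,T,d,\Lambda,x_0$ and on a
ball of positive radius contained in $D$. Put
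\[
\Theta=1+|x_0|+(X^n)^*,\qquad I_q=n\int_0^T\rho_t^q\,dt.
\]

\begin{lemma}\label{lem:mom}
Let $p\ge1$.
\begin{enumerate}
\item[(i)] The $\LL^p$ norms of $\Theta$, $X^*$, $L^n_T$, $L_T$ are bounded by a
uniform constant.
\item[(ii)] $\|I_q\|_p\le C\ep^{q-1}$ for every $q\ge1$. For $q\le3$ the constant
is uniform.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B(a,r)\subset D$, $r>0$. By (\ref{eq:conv}), Lemma \ref{lem:gr} applies
to $U=X^n-a$ with $H_t=|x_0-a|^2+Ct$, which bounds $\Theta$. It\^o's formula and
(\ref{eq:conv}) then give $2rL^n_T\le C\Theta^2+2\int_0^T\ip U{\sigma\,dW}$, and
BDG bounds $L^n_T$. The same argument works for $X$.

(ii) Since $I_1=L^n_T$, by H\"older's inequality it suffices to treat odd $q\ge3$
by induction, for all $p$ at once. The gradient $2(x-\Pi(x))$ of $\dist(x,D)^2$
is Lipschitz, so the Hessian of $\dist(x,D)^q$ is a.e.\ bounded by
$C\dist(x,D)^{q-2}$. Apply It\^o's formula to mollifications of this function and
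pass to the limit. As $\rho\le\Theta$, we get
\[
0\le\rho_T^q\le-qI_q+C\ep^2\Theta^2I_{q-2}+M_T,\qquad
[M]_T\le C\ep^2\Theta^2(\rho^*)^{q-2}I_q,
\]
with a martingale $M$. By BDG and Young's inequality,
\[
\|M_T\|_p\le\|I_q\|_p+C\ep^2\|\Theta^2(\rho^*)^{q-2}\|_p.
\]
The last norm is at most $C\ep^{q-3}$, by (i) if $q=3$ and by (i) and
(\ref{eq:sl}) if $q>3$. The induction hypothesis gives the same bound for
$\|\Theta^2I_{q-2}\|_p$. Since $\|I_q\|_p<\infty$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:gen}
Assume (\ref{eq:Lip}). For every convex $D$ and every $p\ge1$ there is a uniform
constant $C$ such that
\[
\|\En\|_p\le Cn^{-1/4}.
\]
\end{theorem}

\begin{proof}
As is customary for Yosida approximations \cite{br}, we compare two penalized
solutions. Let $U=X^n-X^{2n}$ and $\rho'=\dist(X^{2n},D)$. Since
$\ip{X^n-\Pi(X^{2n})}{\nn^n}\le0$, we have $\ip U{\nn^n}\le\rho'$. Likewise
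$-\ip U{\nn^{2n}}\le\rho$. Therefore
\[
\ip U{dK^n-dK^{2n}}\le3n\rho\rho'\,dt\le\tfrac32n(\rho^2+\rho'^2)\,dt.
\]
Lemma \ref{lem:gr} and Lemma \ref{lem:mom}(ii) with $q=2$ give
$\|U^*\|_{2p}\le Cn^{-1/4}$. Sum this estimate over $n,2n,4n,\dots$ and use the
convergence in (\ref{eq:sl}).
\end{proof}

\begin{remark}\label{rem:real}
Because $C$ is uniform, a linear change of time extends Theorem \ref{thm:gen} to
real $n\ge2$. The logarithm in \cite{sl} comes from $\rho^*$, whereas the proof
above needs only the integral $I_2$.
\end{remark}

\section{Rate of convergence for smooth domains and for isotropic noise}

In this section $D$ is bounded and $Z=X^n-X$. The signed distance to
$\partial D$, positive in $D$, equals
\[
h(x)=\min_{|m|=1}\Big(\ip xm-\inf_{y\in D}\ip ym\Big).
\]
Let ${\cal M}(x)$ be the set of minimizers. Each $m\in{\cal M}(x)$ is an inward
normal at the boundary point $x-h(x)m$ and satisfies
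$h(y)\le h(x)+\ip{y-x}m$ for all $y$. Moreover ${\cal M}(x)={\cal N}_x$ on
$\partial D$, and $\nn^n\in{\cal M}(X^n)$ when $\rho>0$. Hence
\begin{equation}\label{eq:sup}
\ip Z{\nn^n}\le h(X^n)-h(X)\le\ip Zm,\qquad m\in{\cal M}(X),
\end{equation}
where the first inequality is meant for $\rho>0$.

On a half-line $X^n$ simply lags behind $X$. In general we record the lag in a
scalar process $r$, and then add it back in an almost normal direction. Let
$r_0=0$ and
\[
dr=\theta\,dL-\theta^n\,dL^n,\qquad
\theta=1\wedge\Big(1-\frac{r-\rho}\ep\Big)^+,\quad
\theta^n=1\wedge\frac{(r-h(X))^+}\rho.
\]
Both $\theta$ and $\rho\theta^n$ are Lipschitz in $r$, so there is a unique
continuous adapted solution. On $[0,T]$ it satisfies
$0\le r\le\delta:=\ep+\rho^*$. By (\ref{eq:sl}),
\[
\|\delta\|_p\le C\bar\delta,\qquad\bar\delta=(\ln n/n)^{1/2}.
\]
Put $dV=\theta\,dL+\theta^ndL^n$ and note that $h(X)\le r$ holds $dV$-a.e.

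Let $v(u,x)$ be a vector field defined for $u\ge0$ and $x$ near $\bar D$,
continuous together with its first two derivatives in $x$, with $|v|\le1$. Put
\[
w(r,x)=\int_0^rv(u,x)\,du,\qquad
\gamma(r,x)=\sup\{|v(u,x)-m|:u\le r,\ m\in{\cal M}(x)\}.
\]
Below, $v,w,\gamma$ and the $x$-derivatives $\nabla w,\nabla^2w$ are evaluated at
$(r_t,X_t)$ unless arguments are shown.

\begin{lemma}\label{lem:cmp}
For $p\ge2$ we have $\|\En\|_p\le C\|\delta+Q+S^{1/2}\|_p$, where $C$ does not
depend on $v$ and
\begin{align*}
Q&=\int_0^T\gamma\,dV+\int_0^T(|\nabla w|+|\nabla^2w|)\,dt+\int_0^T|\nabla w|\,dL,\\
S&=\int_0^T|\nabla w|^2dt+\int_0^Tr\gamma\,dL.
\end{align*}
\end{lemma}

\begin{proof}
Let $U=Z+w$. We have $|w|\le r$, and $|w-rm|\le r\gamma$ for $m\in{\cal M}(X)$.
The terms $dK^n-dK+v\,dr$ of $dU$ add up to
\[
dG=\big(\theta(v-\nn)-(1-\theta)\nn\big)dL
+\big(\theta^n(\nn^n-v)+(1-\theta^n)\nn^n\big)dL^n.
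\]
We estimate the four parts of $\ip U{dG}$ with the help of (\ref{eq:sup}).

On $\{X\in\partial D\}$ we have $\ip U{v-\nn}\le|U|\gamma$. If in addition
$\theta<1$, then $r>\rho$, so
$-\ip U\nn\le\rho-r(1-\gamma)\le r\gamma$.

On $\{\rho>0\}$ we have $\ip Z{\nn^n-v}\le\ip Z{m-v}\le|Z|\gamma$ and
$\ip w{\nn^n-v}\le r-r(1-2\gamma)$. Thus $\ip U{\nn^n-v}\le(|U|+3r)\gamma$. If in
addition $\theta^n<1$, then $\ip U{\nn^n}\le-\rho-h(X)+r\le0$. Altogether
\[
\ip U{dG}\le(|U|+3r)\gamma\,dV+r\gamma\,dL.
\]
The remaining terms of $dU$ are the differences of the coefficients, bounded by
$\Lambda(|U|+r)$, and the terms of It\^o's formula containing $\nabla w$ and
$\nabla^2w$. The coefficients are bounded on $\bar D$. So Lemma \ref{lem:gr}
applies with $H_T\le C(\delta^2+S+(U^*+\delta)Q)$. As $\|U^*\|_p<\infty$ and
$\En\le U^*+\delta$, the Schwarz and Young inequalities finish the proof.
\end{proof}

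\begin{theorem}\label{thm:smooth}
Assume (\ref{eq:Lip}). If $D$ is a bounded convex domain of class
$C^{2,\alpha}$, $0\le\alpha\le1$, then $\|\En\|_p\le Ce_n(\alpha)$ for every
$p\ge1$.
\end{theorem}

\begin{proof}
We first show that for every $q\ge2$,
\begin{equation}\label{eq:rhoL}
\Big\|\int_0^T\rho^q\theta\,dL\Big\|_p\le C\ep^q.
\end{equation}
Let $Y=(3\rho-r)^+$. Apply It\^o's formula to $Y^{q+1}$ as in Lemma
\ref{lem:mom}. The coefficient of $dL^n$ is $(q+1)Y^q(\theta^n-3)\le0$, so
\[
(q+1)\int_0^TY^q\theta\,dL\le C\ep^2\Theta^2I_{q-1}+M_T,\qquad
[M]_T\le C\ep^2\Theta^2I_{2q}.
\]
By Lemma \ref{lem:mom} the integral has norm at most $C\ep^q$. If $\theta>0$, then
$r<\rho+\ep$, and therefore $\rho\le\max(\ep,Y)$. This gives (\ref{eq:rhoL}).

The function $h$ is $C^{2,\alpha}$ near $\partial D$, by the formula for its
Hessian in \cite[Section 14.6]{gt}. Multiplying $\nabla h$ by a cut-off, we get a
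compactly supported $C^{1,\alpha}$ field $F$ with $|F|\le1$ and
${\cal M}(x)=\{F(x)\}$ near $\partial D$. Let $v(u,\cdot)$ be the mollification of
$F$, with an even nonnegative kernel, at the scale
\[
A(u)=\ep^{1/2}(1+u/\ep)^k,
\]
where $k=2/(1-\alpha)$ if $\alpha<1$ and $k=0$ if $\alpha=1$. Then on $\bar D$
\[
|\nabla v|\le C,\qquad|\nabla^2v(u,x)|\le CA(u)^{\alpha-1},\qquad
\gamma(r,x)\le C\big(A(r)^{1+\alpha}+h(x)\big).
\]
Integration in $u$ gives $|\nabla w|\le C\delta$ and
$|\nabla^2w|\le C(\ep^{(1+\alpha)/2}+\delta)$.

For continuous $f\ge0$ we have $\int_0^Tf(r)\,dr=\int_0^{r_T}f(u)\,du\ge0$, that
is, $\int_0^Tf(r)\,dV\le2\int_0^Tf(r)\theta\,dL$. Consequently
\[
\int_0^T\gamma\,dV\le C\delta L_T+C\int_0^TA(\rho+\ep)^{1+\alpha}\theta\,dL.
\]
By (\ref{eq:rhoL}), $\|Q\|_p\le C(\ep^{(1+\alpha)/2}+\bar\delta)\le Ce_n(\alpha)$.

Finally, $S\le C\delta^2+C\delta A(\delta)^{1+\alpha}L_T$. If $\alpha=1$, the last
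term is $C\delta\ep L_T$. If $\alpha<1$, its norm is at most
$C\ep^{(3+\alpha)/2}(\ln n)^C\le C\ep^{1+\alpha}$. In both cases
$\|S\|_p\le Ce_n(\alpha)^2$, and Lemma \ref{lem:cmp} gives the result.
\end{proof}

We now drop smoothness. Let $d\ge2$ and let $\Sigma$ be the surface measure on
$\partial D$. Let $\omega(x,s)$ be the diameter of the set of all inward unit
normals at points of $\partial D\cap B(x,s)$, and $0$ if there are none.

\begin{lemma}\label{lem:geo}
The measure $\mu_s(dy)=\omega(y,s)\,(s^{-2}dy+s^{-1}\Sigma(dy))$ satisfies
\[
\mu_s(B(x,R))\le CR^{d-2}\min(1,R/s),\qquad x\in\R^d,\ R,s>0,
\]
where $C$ depends only on $D$.
\end{lemma}

\begin{proof}
For $R\le s$ this follows from $\omega\le2$ and $\Sigma(B(x,R))\le CR^{d-1}$. Let
$R>s$ and let $\{y_i\}$ be a maximal $s$-separated subset of
$\partial D\cap B(x,2R)$. Every $y\in B(x,R)$ with $\omega(y,s)>0$ lies in some
$B(y_i,2s)$. Hence $\mu_s(B(x,R))\le Cs^{d-2}\sum_i\omega(y_i,3s)$, and it remains
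to prove
\begin{equation}\label{eq:sumom}
\sum_i\omega(y_i,3s)\le C(R/s)^{d-2}.
\end{equation}
This is trivial if $s$ is bounded below. By a finite covering of $\partial D$ we
may then assume that $R$ is so small that $\partial D\cap B(x,6R)$ lies in the
graph of a convex function $f$ on $\R^{d-1}$ with Lipschitz constant at most $C$.
The projections $y_i'\in\R^{d-1}$ of the $y_i$ are $cs$-separated.

The Hessian of $f$ is a measure dominated by its trace $\Delta f$. By the
Poincar\'e inequality, applied twice on $B_i=B(y_i',8s)$, there is an affine $l_i$
with $\int_{B_i}|f-l_i|\le Cs^2\Delta f(B_i)$. The Lipschitz constant of the convex
function $f-l_i$ on $B(y_i',4s)$ is at most $Cs^{-d}\int_{B_i}|f-l_i|$
(see \cite[Section 6.3]{eg}). Thus $\omega(y_i,3s)\le Cs^{2-d}\Delta f(B_i)$. The
$B_i$ have bounded overlap and lie in a ball of radius $10R$. Integration by parts
against a cut-off shows that this ball has $\Delta f$-measure at most $CR^{d-2}$.
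This proves (\ref{eq:sumom}).
\end{proof}

\begin{theorem}\label{thm:iso}
Let $D$ be any bounded convex domain. Assume (\ref{eq:Lip}) and that
$\sigma\sigma^*=aI$ on $[0,T]\times\bar D$ for a scalar function $a\ge c>0$. Then
for every $p\ge1$,
\[
\|\En\|_p\le Cn^{-1/2}(\ln n)^{5/2}.
\]
\end{theorem}

\begin{proof}
The case $d=1$ is covered by \cite{sl}, so let $d\ge2$. We claim that
\begin{equation}\label{eq:J}
J(s)=\int_0^T\omega(X_t,s)\,(s^{-2}dt+s^{-1}dL_t)
\quad\mbox{satisfies}\quad\|J(s)\|_p\le C\ln n,\quad s\ge\ep.
\end{equation}
Girsanov's theorem removes the drift, and the density and its inverse have all
moments. The time change $\int_0^ta(u,X_u)\,du$, which is bi-Lipschitz, then turns
$X$ into reflected Brownian motion. So it suffices to prove (\ref{eq:J}) for that
process, for all $p$ and $T$.

In a bounded Lipschitz domain reflected Brownian motion has a transition density
$p_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}$, $t\le T$. It solves the Skorokhod
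equation, and for $f\ge0$,
\[
E_x\int_0^Tf(X_t)\,dL_t=\frac12\int_0^T\!\!\int_{\partial D}p_t(x,y)f(y)\,\Sigma(dy)\,dt
\]
(see \cite{bh1,bh2} and \cite[Theorem 3.2.9]{da}). Summation over dyadic annuli
and Lemma \ref{lem:geo} give
\[
\sup_xE_xJ(s)\le C\int_0^T\min(1,\sqrt t/s)\,\frac{dt}t\le C\ln n.
\]
By the Markov property (Kac's moment formula),
$E_xJ(s)^k\le k!\,(\sup_yE_yJ(s))^k$. This proves (\ref{eq:J}).

The function $\varrho=\max(h,\ep)$ is $1$-Lipschitz. Take a Whitney partition of
unity $\{\chi_i\}$ near $\bar D$ (see \cite[Section 1.4]{ho}): the $\chi_i\ge0$ are
supported in balls $B(x_i,\varrho(x_i)/2)$ with $x_i\in\bar D$ and bounded overlap,
and $|\nabla^k\chi_i|\le C\varrho^{-k}$ for $k=1,2$. Choose $m_i\in{\cal M}(x_i)$
and put $v(u,x)=\sum_i\chi_i(x)m_i$. If $x$ lies in the support of $\chi_i$, then
$m_i$ is a normal at a point of $B(x,3\varrho(x))$. Since $\sum_i\chi_i=1$, it
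follows that on $\bar D$
\[
\gamma+\varrho|\nabla v|+\varrho^2|\nabla^2v|\le C\omega(x,3\varrho(x)).
\]
Let $s_j=2^j\ep$ and $J_j=J(3s_j)$ for $1\le j\le C\ln n$, so that every value of
$\varrho$ lies in some $[s_j/2,s_j]$. Put $\bar J=\sum_jJ_j$. We have
$\theta^ndL^n\le n\delta{\bf 1}_{\{\varrho(X)\le\delta\}}dt$ and $\omega\le2$.
Therefore
\[
S\le C\delta^2\bar J,\qquad
Q\le C\delta\bar J+Cn\delta\sum_js_j^2J_j{\bf 1}_{\{s_j\le2\delta\}}.
\]
By (\ref{eq:J}), $\|\bar J\|_p\le C(\ln n)^2$. As
${\bf 1}_{\{s_j\le2\delta\}}\le\min(1,(2\delta/s_j)^3)$, the last term has norm at
most
\[
Cn\ln n\sum_j\min(\bar\delta s_j^2,\bar\delta^4/s_j)
\le Cn\bar\delta^3\ln n=C\bar\delta(\ln n)^2.
\]
Lemma \ref{lem:cmp} now gives $\|\En\|_p\le C\bar\delta(\ln n)^2$.
\end{proof}

\begin{remark}\label{rem:log}
The order $1/2$ in Theorem \ref{thm:iso} is optimal: if $\sigma=I$, $b=0$ and
$x_0\in\partial D$, then
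\[
E\En\ge E\rho^*\ge c(\ln n/n)^{1/2}\quad\mbox{for large }n.
\]
To prove this, let $u=(\frac18\ln n)^{1/2}$, $m_0\in{\cal N}_{x_0}$ and
$\Omega_n=\{\rho^*\le u\ep,\ \ip{W_T}{m_0}\le-1\}$. It suffices to show that
$P(\Omega_n)\to0$. On $\Omega_n$ we have $L^n_T\ge1/2$, so $X^n$ spends time at
least $\ep/(2u)$ outside $D$. Consider successive intervals of length $1/n$, each
beginning at the first time after the previous one at which $X^n\notin D$. On
$\Omega_n$ at least $1/(2u\ep)-1$ of them lie in $[0,T]$. At the beginning of each
choose $m\in{\cal M}(X^n)$ measurably. With conditional probability at least
$n^{-1/3}$, the increment of $\ip Wm$ over the interval is less than $-2u\ep$. This
cannot happen on $\Omega_n$, where $L^n$ grows by at most $u\ep$ over the interval
and $\rho\le u\ep$ at its end. So
$P(\Omega_n)\le(1-n^{-1/3})^{1/(2u\ep)-1}\to0$.
\end{remark}

\section{Optimality of the rates}

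We first construct an example for each $n$ separately. The domain is a disc with
ripples of length about $n^{-1/4}$. The penalized process lags behind the reflected
one, and we make the mean lag differ on the two slopes of a ripple. This produces a
systematic error along the boundary.

Identify $\R^2$ with ${\mathbb C}$ and let $x_0=1$. Fix a smooth $2\pi$-periodic
function $g$ which vanishes on $[5-2\pi,1]$, is nondecreasing on $[1,2]$, equals
$1$ on $[2,4]$ and is nonincreasing on $[4,5]$. For $0<\kappa\le1$ put
\[
N=\lfloor n^{1/4}\rfloor,\qquad f(\vartheta)=1+\kappa\ep g(N\vartheta),\qquad
D_{n,\kappa}=\{se^{i\vartheta}:0\le s<f(\vartheta)\}.
\]
Then $|f'|\le C\kappa\ep^{1/2}$ and $|f''|\le C\kappa$. Fix $\kappa_0\le1$ such that
for $\kappa\le\kappa_0$ the curvature of $\partial D_{n,\kappa}$ lies in $[1/2,2]$.

\begin{proposition}\label{prop:model}
There are $c_*,\Lambda>0$ with the following property. For every $t\in(0,1]$,
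$n\ge n_0(t)$ and $\kappa\le\kappa_0$ there are coefficients satisfying
(\ref{eq:Lip}) such that, in the domain $D_{n,\kappa}$,
\[
P\Big(\sup_{s\le t}|X^n_s-X_s|\ge c_*t\kappa n^{-1/4}\Big)\ge c_*.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The lag on the half-line.} Let $B$ be a real Wiener process. For
$a\ge0$ let $R^a$ be $a+B$ reflected at $0$, and let
$P^a_s=a+B_s+\int_0^s(P^a_u)^-du$. By comparison $a+B\le P^a\le R^a$, and both
solutions are $1$-Lipschitz in $a$. With an independent standard normal $\zeta$
define the Lipschitz functions
\[
G(\mu)=ER_1^{\mu|\zeta|},\qquad\tilde G(\mu)=E\big(P_1^{\mu|\zeta|}\big)^+,\qquad
\lambda=G-\tilde G\ge0.
\]
We have $R^0_1>0$ a.s., while $P^0_1<0$ with positive probability by Girsanov's
theorem. So $\lambda(0)>0$. Also
$\lambda(\mu)\le E(\sup_{s\le1}(-B_s)-\mu|\zeta|)^+\to0$ as $\mu\to\infty$. Fix
$\mu_*$ with $\lambda(\mu_*)<\lambda(0)$. Fix also a smooth $2\pi$-periodic function
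$\mu(\cdot)$ with values in $[0,\mu_*]$, equal to $0$ on $[1,2]$ and to $\mu_*$ on
$[4,5]$.

\emph{Step 2. The coefficients.} Let $\nn(u)$ be the inward normal at $f(u)e^{iu}$.
By the curvature bound,
\[
x=f(u)e^{iu}+h\nn(u),\qquad|h|\le1/4,
\]
defines uniformly Lipschitz coordinates $(u \bmod 2\pi,h)$, where $h$ is the signed
distance. Explicitly, $x=e^{iu}(f-h\cos\psi+ih\sin\psi)$ with $\tan\psi=f'/f$. Hence
for $0\le h\le1/4$,
\begin{equation}\label{eq:polar}
\arg x=u+hf'(u)\big(1+{\cal O}(h+\ep)\big),\qquad|x|=f(u)-h+{\cal O}(h\ep).
\end{equation}
Comparison with discs gives $1-|x|\le h\le1-|x|+\ep$.

Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on
$[-1/8,1/8]$ and to $0$ outside $(-1/4,1/4)$. Let $M\ge3$ be a constant to be chosen
later. A \emph{cycle} consists of the following five phases.
\begin{center}
\begin{tabular}{lll}
phase&duration&$\sigma(\cdot,x)\,dW+b(\cdot,x)\,dt$\\ \hline
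rotation&$M\ep$&$ix\,dW^1-\frac12x\,dt$\\
pressing&$M\ep$&$-\chi(h)\nn(u)\,dt$\\
shaking&$\ep$&$\ep^{1/2}\mu(Nu)\chi(4h)\nn(u)\,dW^1$\\
kick&$\ep^2$&$\chi(4h)\nn(u)\,dW^1$\\
lifting&$2\ep$&$\chi(h)\nn(u)\,dt$
\end{tabular}
\end{center}
We begin with one lifting and then repeat the cycle. Since $\ep^{1/2}N\le1$,
condition (\ref{eq:Lip}) holds with $\Lambda$ independent of $n,\kappa,M$.

Both $X$ and $X^n$ can be described exactly. In the last four phases $u$ is
constant, and $h$ solves the corresponding reflected or penalized equation on the
half-line. We check by induction that, for large $n$, every rotation starts with
$\ep<h\le1/16+2\ep$. Indeed, then $|x|<1$, so this phase multiplies $x$ by
$e^{i\Delta W^1}$ without meeting the boundary, and it changes $h$ by at most $\ep$.
After pressing we have $|h|\le1/16$, and shaking and the kick preserve this bound.
Lifting takes $h$ to $h^++2\ep$ for $X$. For $X^n$ it gives the same value minus at
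most $n^{-1}\ln n$, because $\dot h=1+nh^-$ reaches $0$ within that time.

Steps 3 and 4 apply to each of the two processes. Constants there do not depend on
$M$, $\kappa$ or the number $k$ of the cycle, and $o(1)$ is uniform in $\kappa$ and
$k$ as $n\to\infty$.

\emph{Step 3. The heights.} Let $(u_k,\ep\eta_k)$ be the coordinates after the $k$th
rotation, and $(u_k,\ep\eta_k')$ those at the end of that cycle. No push occurs while
$h>0$. Hence
\[
0\le\eta_k'\le(\eta_k-M)^++\xi_k+2,\qquad0\le\eta_{k+1}\le\eta_k'+1,
\]
where $\xi_k$ is the oscillation of the martingale part of $h/\ep$ during shaking and
the kick. This martingale has quadratic variation at most $\mu_*^2+1$, so the
conditional exponential moments of $\xi_k$ are bounded. It follows that
$Ee^{\eta_k'+1}\le C(1+e^{-M}Ee^{\eta_k})$. Since $\eta_1\le3$, for large $M$ we get
\begin{equation}\label{eq:exp}
Ee^{\eta_k}+Ee^{\eta_k'}\le C.
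\end{equation}

Let ${\cal G}_k$ be the past up to the end of the $k$th rotation. We claim that on
$\{\eta_k\le M\}$,
\begin{equation}\label{eq:out}
E(\eta_k'\mid{\cal G}_k)=2+G(\mu(Nu_k))+o(1)
\end{equation}
for $X$, and that the same holds with $\tilde G$ for $X^n$. On this event pressing
leaves $h/\ep$ in $[-\ep,0]$. With conditional probability $1-o(1)$ we have
$\chi(4h)=1$ throughout the next two phases. Thanks to the bound on $\xi_k$ we may
therefore ignore the cut-off.

Rescale the shaking to unit duration. Then $h/\ep$ is driven by $\mu(Nu_k)B$ and is
either reflected or penalized with parameter $n\ep=n^{1/2}$. By Theorem
\ref{thm:gen} and Remark \ref{rem:real}, its final value is within $o(1)$ in $\LL^1$
of a variable distributed as $\mu(Nu_k)|\zeta|$. During the rescaled kick $h/\ep$ is
driven by $B$ and is either reflected or penalized with parameter $n\ep^2=1$. Lifting
takes the positive part and adds $2+o(1)$. This proves (\ref{eq:out}).

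\emph{Step 4. The angles.} Let $\Delta_k$ be the change of the polar angle during the
last four phases of the $k$th cycle. By (\ref{eq:polar}),
\begin{equation}\label{eq:Delta}
\Delta_k=\kappa N\ep^2g'(Nu_k)
\big(\eta_k'-\eta_k+{\cal O}(\ep(1+\eta_k+\eta_k')^2)\big).
\end{equation}
Write the position after the $k$th rotation as $(1-\ep q_k)e^{i\vartheta_k}$. Then
$0\le q_k\le\eta_k$, and (\ref{eq:polar}) gives
\[
Nu_k=N\vartheta_k+{\cal O}(\ep\eta_k),\qquad
\eta_k=q_k+\kappa g(N\vartheta_k)+{\cal O}(\ep\eta_k).
\]
By (\ref{eq:exp}), the event $\{\eta_k>M\}$ contributes ${\cal O}(e^{-M/2})$ to the
expectations below. So for $X$,
\[
\frac{E\Delta_k}{\kappa N\ep^2}
=E\,g'(N\vartheta_k)\big(2+G(\mu(N\vartheta_k))-q_k-\kappa g(N\vartheta_k)\big)
+{\cal O}(e^{-M/2})+o(1).
\]
Condition on the past up to the beginning of the rotation. Then $q_k$ is known, and
$N\vartheta_k$ is normal with variance $MN^2\ep\ge M/2$. Its density modulo $2\pi$ is
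therefore $1/(2\pi)+{\cal O}(e^{-M/4})$. The functions $g'$ and $g'g$ have mean zero,
and $\int_0^{2\pi}g'G(\mu)=G(0)-G(\mu_*)$. Hence
\[
\frac{E\Delta_k}{\kappa N\ep^2}=\frac{G(0)-G(\mu_*)}{2\pi}+{\cal O}(e^{-M/4})+o(1).
\]
The increment $\tilde\Delta_k$ for $X^n$ satisfies the same formula with $\tilde G$.

\emph{Step 5. Conclusion.} Since $\lambda(0)>\lambda(\mu_*)$, we can fix $M$ such
that $E(\Delta_k-\tilde\Delta_k)\ge c\kappa N\ep^2$ for all $k$ and large $n$. Let
$\Gamma$ be the sum of $\Delta_k-\tilde\Delta_k$ over the cycles completed by time
$t$. For $n\ge n_0(t)$ their number is comparable to $t/\ep$. Thus
$E\Gamma\ge ct\kappa n^{-1/4}$, while $\|\Gamma\|_2\le Ct\kappa n^{-1/4}$ by
(\ref{eq:exp}) and (\ref{eq:Delta}). The Paley--Zygmund inequality gives
$P(\Gamma\ge c't\kappa n^{-1/4})\ge c'$ for some $c'\in(0,1)$.

The rotations turn $X$ and $X^n$ through the same angles. So $\Gamma$ is the
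difference of their continuous polar angles at some time not exceeding $t$. On the
event above this difference passes through the value $c't\kappa n^{-1/4}<1$. As
$|X|,|X^n|\ge1/2$, at that moment $|X^n-X|$ is at least a quarter of this value.
\end{proof}

By Proposition \ref{prop:model} with $\kappa=\kappa_0$, the uniform bound of Theorem
\ref{thm:gen} is attained up to a constant for every large $n$. We now combine
infinitely many such examples into one equation.

\begin{theorem}\label{thm:opt}
Let $d\ge2$, $T>0$ and $0\le\alpha\le1$. Let $a_n>0$ satisfy
$\liminf a_n/e_n(\alpha)=0$. Then there are a bounded convex domain $D\subset\R^d$ of
class $C^{2,\alpha}$, a point $x_0\in\bar D$ and coefficients satisfying
(\ref{eq:Lip}), all independent of $n$, such that
\[
\limsup_{n\to\infty}\frac{E\En}{a_n}=\infty.
\]
\end{theorem}

\begin{proof}
For $\alpha=1$ apply Remark \ref{rem:log} to a ball. Let $\alpha<1$ and, to begin
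with, $d=2$. We choose inductively times $t_k\downarrow0$ with $t_1\le T\wedge1$ and
integers $n_k\uparrow\infty$. Let $\ep_k,N_k$ correspond to $n_k$, let $N_0=1$, and
put $\kappa_k=2^{-k}\kappa_0N_k^{-\alpha}$. The example of Proposition
\ref{prop:model} with parameters $n_k,\kappa_k$ will be called the $k$th model.

We require $N_k\ge4\pi N_{k-1}$. Choose a multiple $\beta_k$ of $2\pi/N_k$ in
$[1/(2N_{k-1}),1/N_{k-1}]$ and put
\[
g_k(\vartheta)=\kappa_k\ep_kg(N_k\vartheta){\bf 1}_{\{|\vartheta|\le\beta_k\}},
\qquad|\vartheta|\le\pi.
\]
The function $g_k$ is smooth and supported in $1/N_k\le|\vartheta|<1/N_{k-1}$, and
its $C^{2,\alpha}$ norm is at most $C2^{-k}$. Let $D_k$ and $D$ be the domains with
radial functions $1+\sum_{j\le k}g_j$ and $1+\sum_{j\ge1}g_j$. They are of class
$C^{2,\alpha}$ and contain the open unit disc. As the supports are disjoint, their
curvatures lie in $[1/2,2]$, so they are convex.

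The final equation has domain $D$. Its coefficients are those of the $j$th model on
$(t_{j+1},t_j]$ for each $j$, and zero at all other times. The $k$th auxiliary
equation has domain $D_k$ and the same coefficients, except that those of the $k$th
model are used on all of $[0,t_k]$. It depends only on the first $k$ choices.

Suppose that $k-1$ choices have been made. The domain $D_k$ will coincide with that
of the $k$th model in $B(x_0,2r_k)$, where $r_k=1/(8N_{k-1})$. The two projections
then agree on $B(x_0,r_k)$, so the corresponding solutions agree until they leave
this ball. By (\ref{eq:conv}) and Lemma \ref{lem:gr}, applied to $X-x_0$ and
$X^n-x_0$, the probability of leaving it by time $t_k$ is at most $Ct_k/r_k^2$,
whatever $n_k$ is. Choose $t_k$ so that this is less than $c_*/2$. If
$n_k\ge n_0(t_k)$, then for the $k$th auxiliary equation
\[
E{\cal E}_{n_k}\ge\tfrac12c_*^2t_k2^{-k}\kappa_0\,e_{n_k}(\alpha).
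\]
By assumption we can choose an arbitrarily large $n_k$ for which the right-hand side
exceeds $2ka_{n_k}$.

It remains to see that the later choices need not destroy this bound. If $t_{k+1}$
and $\ep_{k+1}$ are small, the final equation differs from the $k$th auxiliary one by
a change of the coefficients on the short interval $[0,t_{k+1}]$, and by a change of
the domain of at most $\ep_{k+1}$ in the Hausdorff metric. As these changes shrink,
the projections converge locally uniformly. By Gronwall's lemma, for each fixed $m$
the penalized solutions $X^m$ converge in $\LL^2(C[0,T])$. So do the reflected
solutions, because the constant in Theorem \ref{thm:gen} is uniform. Thus, if
$t_{k+1}$ and $\ep_{k+1}$ are taken small enough, the final equation satisfies
$E{\cal E}_{n_k}\ge ka_{n_k}$ regardless of the subsequent choices. This proves the
theorem for $d=2$.

For $d>2$ let $\varphi$ be the Minkowski functional of the planar domain and take
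$\{(x,z)\in\R^2\times\R^{d-2}:\varphi(x)^4+|z|^2<1\}$. This domain is bounded, convex
and of class $C^{2,\alpha}$. Let the coefficients depend on $x$ only and have no
$z$-components. By the symmetry $z\mapsto-z$, the solutions are $(X,0)$ and $(X^n,0)$.
\end{proof}

\section{The case of constant coefficients}

\begin{theorem}\label{thm:const}
Let $0<s<1$, $\nu=1-\arctan s/\arctan(1/s)$ and $1<\beta<2/(2-\nu)$. Let
\[
D=\{(x,y,z)\in\R^3:y>\max(|x|,|z|^\beta)\},\qquad
\sigma=\operatorname{diag}(s,1,0),\qquad b=0.
\]
For every $T>0$ there is a starting point in $\bar D$ such that, for some $c>0$ and
all large $n$,
\[
P\big(\En\ge cn^{-1/(2\beta)}\big)\ge1/2.
\]
\end{theorem}

As $s\to0$ we have $\nu\to1$, so every $\beta\in(1,2)$ is admissible for small $s$.
The sections $z=\mathrm{const}$ of $D$ are wedges with the tip cut off. Only a push
from the cut, which we call the bottom, changes $z$. When the bottom is much narrower
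than $\ep$, the penalized process receives more of this push than the reflected one.

\begin{proof}
Write $X=(x,y,z)$ and $X^n=(x^n,y^n,z^n)$, and start at $(0,z_0^\beta,z_0)$ with
$0<z_0\le1$. Put $q=2-\beta(2-\nu)$, so that $0<q<\nu$. Let
${\cal L}=\frac12(s^2\partial_x^2+\partial_y^2)$. On the wedge
${\cal W}=\{y\ge|x|\}$ we use the function of Varadhan and Williams \cite{vw},
\[
\Phi(x,y)=\operatorname{Re}\,(y+ix/s)^\nu.
\]
Away from the vertex ${\cal L}\Phi=0$, $\Phi\asymp y^\nu$ and
$\partial_y\Phi\asymp y^{\nu-1}$. The normal derivative of $\Phi$ vanishes on both
sides of ${\cal W}$, because $\tan((1-\nu)\arctan(1/s))=s$.

\emph{Step 1. The reflected process.} Let $\tau_a$ be the first time at which $z=a$.
Before $\tau_0$,
\[
dK=(-\operatorname{sgn}x,1,0)\,dl^1+(0,1,-\beta z^{\beta-1})\,dl^0,
\]
where $l^1$ increases only when $y=|x|$, and $l^0$ only when $y=z^\beta$. So $z$ is
nonincreasing, and $\Phi(x,y)$ is a local martingale plus
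$A=\int\partial_y\Phi\,dl^0$. Since
$dA\asymp-z^{\beta(\nu-1)+1-\beta}dz=-z^{q-1}dz$,
\begin{equation}\label{eq:A}
A_t-A_u\asymp z_u^q-z_t^q,\qquad u<t<\tau_0.
\end{equation}
By optional stopping, $y$ reaches a level $R_0$ before $\tau_0$ with probability at
most $Cz_0^qR_0^{-\nu}$. On the other hand, $y$ dominates the second coordinate of
$W$. Choosing first $R_0$ and then $z_0$ small, we obtain
\begin{equation}\label{eq:p1}
P(\tau_0>T)\le1/6.
\end{equation}

Let $c_1,c_2>0$ be small constants and put
\[
a=(c_2\ep)^{1/\beta},\qquad R=c_1a^{q/\nu}.
\]
Then $\ep/a$ and $a/R$ tend to $0$. From now on $C$ does not depend on $c_1,c_2$, and
$n$ is large depending on them. At time $\tau_a$ we have $y=a^\beta$. Let $\varsigma$
be the first later time at which $y=2R$. Optional stopping bounds the expected
increase of $A$ between $\tau_a$ and $\varsigma\wedge\tau_{3a/4}$ by $CR^\nu$. By
(\ref{eq:A}) we can fix $c_1$ so that
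\begin{equation}\label{eq:p2}
P(\tau_{3a/4}\le\varsigma\wedge T)\le CR^\nu a^{-q}=Cc_1^\nu\le1/6.
\end{equation}

\emph{Step 2. The penalized process near the tip.} In Steps 2 and 3 we condition on
the past up to $\tau_a$, on the event
$\Omega_0=\{\tau_a<\infty,\ |X^n_{\tau_a}-X_{\tau_a}|<a/4\}$. We follow $X^n$ from
$\tau_a$ until the first later time $\zeta$ at which $z^n=a/2$.

Let $(p_x,p_y,p_z)=\Pi(X^n)$, and let $\pi=(\pi_x,\pi_y)$ be the planar projection on
${\cal W}$. Since $z^n>0$, the Lagrange conditions for $\Pi$ give $p_z>0$ and
\[
\Pi(X^n)-X^n=\lambda_1(-\operatorname{sgn}x^n,1,0)+\lambda_0(0,1,-\beta p_z^{\beta-1}),
\qquad0\le\lambda_1\le|x^n|,\quad\lambda_0\ge0.
\]
In particular $z^n$ is nonincreasing and $p_z\le z^n\le5a/4$. Put $Y=y^n+|x^n|$. We
need three consequences.
\begin{enumerate}
\item[(a)] Either $(p_x,p_y)=\pi(x^n,y^n)$, or $\lambda_0>0$ and
$|p_x|\le p_y=p_z^\beta\le4c_2\ep$.
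\item[(b)] If $\pi_y(x^n,y^n)\ge4c_2\ep$, then $(p_x,p_y)=\pi(x^n,y^n)$. Indeed, the
projection of $X^n$ on ${\cal W}\times\R$ then lies in $\bar D$.
\item[(c)] If $Y\le-\ep$, then $z^n-p_z\ge a^{\beta-1}\ep/4$. If $p_z\ge a/4$, this
follows from $\lambda_0=p_y-y^n-\lambda_1\ge\ep$. Otherwise $z^n-p_z\ge a/4$, and
$\ep\le a^{2-\beta}$.
\end{enumerate}
We claim that for each fixed $C_0$,
\begin{equation}\label{eq:occ}
E\int_{\tau_a}^\zeta{\bf 1}_{\{Y\le C_0\ep\}}\,dt\le C\ep a^{2-\beta}.
\end{equation}
Let $\xi_\pm=(y^n\pm x^n)/\ep$, so that $Y=\ep\max(\xi_+,\xi_-)$, and measure time in
units of $1/n$. We have $\pi_y\pm\pi_x=(y\pm x)^+$. By (a), if $c_2\le1/8$, the drift
of $\xi_\pm$ is at most $(\xi_\pm)^-+1$. The martingale part $(B_+,B_-)$ of
$(\xi_+,\xi_-)$ is a nondegenerate planar Brownian motion.

Consider successive trials of unit length, each beginning at the first time after the
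previous one at which $Y\le C_0\ep$. During a trial, and before $\zeta$, the processes
$\xi_\pm$ are dominated by the solutions of
$d\bar\xi_\pm=dB_\pm+((\bar\xi_\pm)^-+1)\,dt$ started at $C_0$. Call the trial
successful if both solutions stay below $-1$ throughout its second half. By Girsanov's
theorem this has a fixed positive probability, independently of the past.

By (c), a success completed before $\zeta$ lowers $z^n$ by at least
$a^{\beta-1}\ep/8$. So at most $8a^{2-\beta}/\ep+1$ successes begin before $\zeta$,
and the expected number of trials beginning before $\zeta$ is at most
$Ca^{2-\beta}/\ep$. These trials cover the times counted in (\ref{eq:occ}), and each
lasts $\ep^2$ in the original units. This proves (\ref{eq:occ}).

\emph{Step 3. The penalized process stays low until $\zeta$.} Let $F$ be smooth and
convex, with $F=0$ on $[0,1]$ and $F'=1$ on $[2,\infty)$. On $\R^2$ put
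\[
\Psi=\ep^\nu F(\ep^{-\nu}\Phi\circ\pi).
\]
By the boundary condition for $\Phi$, the function $\Psi$ is $C^1$ and piecewise
$C^2$, with Lipschitz gradient. It\^o's formula applies to it because the noise in
$(x^n,y^n)$ is nondegenerate.

We have $\Phi\circ\pi\asymp((y+|x|)^+)^\nu$. Outside ${\cal W}$, wherever
$\Phi\circ\pi$ is positive, it is locally a positive multiple of $(y+x)^\nu$ or
$(y-x)^\nu$, hence concave. Only the term with $F''$ can therefore make
${\cal L}\Psi$ positive, and for a suitable $C_0$
\[
{\cal L}\Psi\le C\ep^{\nu-2}{\bf 1}_{\{y+|x|\le C_0\ep\}}\quad\mbox{a.e.}
\]
Where $\nabla\Psi\ne0$ we have $\pi_y\ge c\ep$. For small $c_2$, (b) shows that there
the penalization moves $(x^n,y^n)$ towards $\pi(x^n,y^n)$, which does not change
$\Psi$. At time $\tau_a$ we have $\Psi\le Ca^\nu$, and $\Psi\ge cR^\nu$ when
$y^n\ge R$. Optional stopping and (\ref{eq:occ}) give
\begin{equation}\label{eq:p3}
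\begin{split}
P(\Omega_0,\ y^n\mbox{ reaches }R\mbox{ in }[\tau_a,\zeta])
&\le CR^{-\nu}(a^\nu+\ep^{\nu-1}a^{2-\beta})\\
&=Cc_1^{-\nu}(a^{\nu-q}+c_2^{1-\nu})\le1/6,
\end{split}
\end{equation}
once $c_2$ is fixed small enough and $n$ is large.

\emph{Step 4. Conclusion.} With probability at least $1/2$, none of the events in
(\ref{eq:p1}), (\ref{eq:p2}), (\ref{eq:p3}) occurs. Then
$\tau_a<\varsigma<\tau_{3a/4}\le T$. Suppose also that $\En<a/4$. Then $\Omega_0$
holds and $z^n>a/2$ on $[\tau_a,\varsigma]$, so $\varsigma<\zeta$. But
$y^n_\varsigma>2R-a/4>R$, which puts us in the event of (\ref{eq:p3}). This
contradiction shows that $\En\ge a/4=cn^{-1/(2\beta)}$ with probability at least $1/2$.
\end{proof}

\begin{remark}
Three questions are not answered here. Theorem \ref{thm:opt} excludes every general
rate better than $n^{-1/4}$, but it does not decide whether one fixed equation can
have $\limsup n^{1/4}E\En>0$. For Brownian motion in a general bounded convex domain,
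Theorem \ref{thm:iso} and Remark \ref{rem:log} differ by the factor $(\ln n)^2$.
Finally, our examples of order below $1/2$ have degenerate noise, and we do not know
the optimal order for uniformly elliptic coefficients that are not isotropic.
\end{remark}

\end{document}
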